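\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\title[A completeness criterion for analytic algebras]{A completeness criterion for analytic algebras\\ on the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Cm}{{\mathscr C}_{\max}}
\DeclareMathOperator{\id}{id}
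\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\begin{abstract}
An algebra on a finite set generates all finitary functions iff it is contained in no precomplete clone. Gavrilov asked whether the same is true on the natural numbers, and Goldstern and Shelah refuted this under the continuum hypothesis. We prove in ZFC that for Borel algebras, and more generally for analytic ones, a single further condition repairs the criterion: the operations must not be eventually bounded by one function. This condition is redundant if and only if there is a Q-point. Hence Gavrilov's question for Borel algebras, or for closed ones, is independent of ZFC. The criterion can fail for coanalytic algebras. For arbitrary algebras, a version of it is independent of ZFC.
\end{abstract}

\maketitle

\section{A problem about precomplete clones on $\NN$}

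\subsection{Completeness and precomplete clones}

Write $\O^{(n)}$ for the set of $n$-ary operations on $\NN=\{0,1,\ldots\}$, and put $\O:=\bigcup_{n\geq 1}\O^{(n)}$. A \emph{clone} is a set of operations which includes the projections and is closed under composition. It is \emph{proper} if it differs from $\O$, and \emph{precomplete} if it is maximal among the proper clones. We identify an algebra on $\NN$ with its set $\F\subseteq\O$ of operations, and denote the clone of its term operations by $\cl{\F}$. The algebra is \emph{complete} iff $\cl{\F}=\O$.

On a finite set every proper clone lies below a precomplete one. An algebra is therefore complete iff no precomplete clone contains it, and Rosenberg's list of these clones~\cite{Rosenberg} turns this into an explicit test. On $\NN$, Zorn's lemma yields only the following (see~\cite{GP}).

\begin{fact}\label{fact:zorn}
If $\D$ is a proper clone and $\cl{\D\cup\E}=\O$ for a finite set $\E$, then $\D$ is contained in a precomplete clone.
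\end{fact}

Gavrilov~\cite{Gavrilov} asked in 1959 whether every proper clone on $\NN$ is contained in a precomplete one, with a completeness criterion in view; see also Problem~P8 in~\cite{PK}. Goldstern and Shelah~\cite{GS} constructed a counterexample under the continuum hypothesis (CH), by a recursion of length $\omega_1$, and later treated uncountable regular cardinals~\cite{GS2}. Baumgartner, Shelah and Thomas~\cite{BST} had obtained a similar consistency result for subgroups of symmetric groups. Such examples leave open what the correct criterion is, and whether the obstruction can occur for an algebra that one can write down.

\subsection{Definable algebras}

Descriptive set theory makes the second question precise. Give $\O^{(n)}=\NN^{\NN^n}$ the product topology and $\O$ the sum topology. Then $\O$ is a Polish space, so that algebras and clones can be closed, Borel, analytic or coanalytic; our reference for these notions is~\cite{Kechris}. This point of view was applied to clones in~\cite{Goldstern}, and then by Goldstern, Pinsker and Shelah~\cite{GPS}. The latter paper shows that a closed algebra need not generate a Borel clone, and that the clone preserving the sets of density zero is Borel and precomplete. The class which is stable under generation is that of analytic sets~\cite{Goldstern,GPS}.

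\begin{fact}\label{fact:analytic}
If $\F\subseteq\O$ is analytic, then so is $\cl{\F}$.
\end{fact}

Call $\F\subseteq\O$ \emph{bounded} if there is $b\in\Oo$ such that every $f\in\F$ satisfies $f(\bar x)\leq b(\max\bar x)$ for all but finitely many tuples $\bar x$. Our main result is a theorem of ZFC:
\begin{quote}
\emph{An analytic algebra on $\NN$ is complete iff it is unbounded and is contained in no precomplete clone.}
\end{quote}

We also determine exactly when the word ``unbounded'' may be deleted. A free ultrafilter on $\NN$ is a \emph{Q-point} if, for every partition of $\NN$ into finite intervals, one of its members has at most one element in each interval. We show that the following are equivalent:
\begin{itemize}
\item every incomplete analytic algebra is contained in a precomplete clone;
\item every incomplete closed algebra is contained in a precomplete clone;
\item there is a Q-point.
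\end{itemize}
Q-points exist under CH, and there are none in Laver's model~\cite{Miller80}. So the answer to Gavrilov's question for Borel algebras is independent of ZFC. It is positive under CH, the very hypothesis under which~\cite{GS} gives a negative answer for arbitrary algebras.

Unlike Rosenberg's theorem, our criterion does not come with a list of the precomplete clones. There are $2^{2^{\aleph_0}}$ of them~\cite{GP}, and we make no attempt to classify them.

\subsection{Summary and organization of the paper}

The criterion is proved in Section~\ref{sect:criterion}, by way of a dichotomy for analytic clones, and the equivalence with Q-points in Section~\ref{sect:Q}. Section~\ref{sect:L} shows that the hypothesis is optimal: in the constructible universe the criterion fails for a coanalytic algebra. In Section~\ref{sect:all} we drop definability altogether. With ``dominating'' in place of ``unbounded'', the criterion consistently holds for \emph{all} algebras on $\NN$, and consistently fails.

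Throughout, $\pi\colon\NN^2\to\NN$ is the Cantor pairing function. It is a bijection with $\pi(x,y)\geq\max(x,y)$, and $\cl{\Oo\cup\{\pi\}}=\O$. We write $\suc$ for $x\mapsto x+1$, and $f^k$ for the $k$-th iterate of a unary function $f$.

\section{A completeness criterion for analytic algebras}\label{sect:criterion}

\begin{thm}\label{thm:criterion}
An analytic set $\F\subseteq\O$ is complete if and only if it is unbounded and is contained in no precomplete clone.
\end{thm}

The proof has two parts. We first look at clones which contain every function below the maximum; such a clone is determined by how fast its members grow, and if it is proper and analytic, then it is bounded. We then show that an analytic clone either turns into a clone of this kind when finitely many functions are added, or extends to a proper clone to which Fact~\ref{fact:zorn} applies.

\subsection{Growth clones}

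The notions of the next definition and the lemma following it are essentially those of~\cite[Section~1]{GS}.

\begin{defn}
Let $\Cm$ be the clone of all $f\in\O$ with $f(\bar x)\leq\max\bar x$ for all $\bar x$. A \emph{growth clone} is a clone containing $\Cm\cup\{\suc\}$. A \emph{growth function} is a weakly increasing $g\in\Oo$ with $g(n)>n$ for all $n$. To $f\in\O$ we associate the growth function
$$\hat f(n):=1+\max\bigl(\{n\}\cup\{f(\bar x):\max\bar x\leq n\}\bigr).$$
\end{defn}

\begin{lem}\label{lem:growth}
Let $\D$ be a growth clone.
\begin{enumerate}
\item[(a)] If $g\in\D$ is unary and $f(\bar x)\leq g(\max\bar x)$ for all but finitely many $\bar x$, then $f\in\D$. In particular, if $\D$ is proper, then it omits a growth function.
\item[(b)] If $f\in\D$, then $\hat f\in\D$.
\item[(c)] If $h$ is a growth function and $u\in\cl{\D\cup\{h\}}$ is unary, then $u\leq(h\circ g)^k$ for some growth function $g\in\D$ and some $k\geq 1$.
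\end{enumerate}
\end{lem}

\begin{proof}
(a) After adding a constant to $g$, the inequality holds everywhere. The function $F(\bar x,y):=\min(f(\bar x),y)$ lies in $\Cm$, and $f(\bar x)=F(\bar x,g(\max\bar x))$.

(b) For each $n$ choose a tuple $(g_1(n),\ldots,g_r(n))$ with entries at most $n$ at which $f$ is largest. Then $g_j\in\Cm$ and $\hat f(n)=1+\max(n,f(g_1(n),\ldots,g_r(n)))$.

(c) The composition of two growth functions is a growth function above both. Hence the operations which are bounded by $(h\circ g)^k(\max\bar x)$, for some $g$ and $k$ as stated, form a clone. It contains $h$, and by (b) it contains $\D$.
\end{proof}

\begin{lem}\label{lem:filter}
Let $\D$ be a growth clone and $h\notin\D$ a growth function. Put $n_i:=h^i(0)$, and for each growth function $g\in\D$ put
$$A_g:=\{i\in\NN: g(n_i)<n_{i+1}\}.$$
\begin{enumerate}
\item[(a)] Any finitely many of the sets $A_g$ have infinite intersection.
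\item[(b)] Suppose that $\cl{\D\cup\{h\}}=\O$, and let $K$ be a partition of $\NN$ into finite intervals. Then there are $g$ and $r$ such that $A_g$ has at most $r$ elements in each interval of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $A_{g\circ g'}\subseteq A_g\cap A_{g'}$, it suffices to see that each $A_g$ is infinite. Otherwise, for large $i$ and $x\in[n_i,n_{i+1})$ we have $g(x)\geq n_{i+1}$, and so
$$g^2(x)\geq n_{i+2}=h(n_{i+1})\geq h(x).$$
This gives $h\in\D$ by Lemma~\ref{lem:growth}(a).

(b) Choose $u\in\Oo$ with $u(n_i)>n_j$ whenever $i$ and $j$ lie in the same interval of $K$. By Lemma~\ref{lem:growth}(c), $u\leq(h\circ g)^k$ for a growth function $g\in\D$. Enumerate $A_g$ as $i_0<i_1<\cdots$. If $x\leq n_{i_t}$, then $g(x)<n_{i_t+1}$, whence $h(g(x))\leq n_{i_t+2}\leq n_{i_{t+2}}$. Therefore $u(n_{i_t})\leq n_{i_{t+2k}}$, so that $i_t$ and $i_{t+2k}$ lie in different intervals. Thus $r:=2k$ works.
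\end{proof}

\begin{lem}\label{lem:bounded}
Every proper analytic growth clone is bounded.
\end{lem}

\begin{proof}
Let $\D$ be such a clone, pick a growth function $h\notin\D$, and keep the notation of Lemma~\ref{lem:filter}. The sets $A_g$ and the cofinite sets generate a proper filter, which is analytic and so has the Baire property. By a theorem of Talagrand~\cite{Talagrand}, for every such filter there are $l_0<l_1<\cdots$ such that each of its members meets all but finitely many of the intervals $[l_j,l_{j+1})$.

Let $g\in\D$ be a growth function. For large $j$ there is $i\in A_g\cap[l_j,l_{j+1})$, and so $g(n_{l_j})\leq g(n_i)<n_{l_{j+1}}$. Put $b(x):=n_{l_{j+1}}$, where $j$ is least with $x\leq n_{l_j}$. Then $g(x)\leq b(x)$ for all large $x$. Applying this to $g=\hat f$ for $f\in\D$ shows that $b$ bounds $\D$.
\end{proof}

\subsection{A dichotomy for analytic clones}

\begin{thm}\label{thm:dichotomy}
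For every analytic clone $\C$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a proper analytic clone $\D\supseteq\C$ and $e\in\Oo$ such that $\cl{\D\cup\{e\}}=\O$.
\item[(b)] There is a finite set $\E$ such that $\Cm\subseteq\cl{\C\cup\E}$.
\end{enumerate}
\end{thm}

The clone in (a) will be obtained by adding to $\C$ operations which are of use only to someone who knows values of $e$. For $e,k\in\Oo$ define
$$d_{e,k}(x,y):=\begin{cases}k(x),& y=e(x),\\ 0,&\text{otherwise.}\end{cases}$$
Since $k(x)=d_{e,k}(x,e(x))$, the operations $d_{e,k}$ for $k\in\Oo$, together with $e$ and $\pi$, generate $\O$. We have to find $e$ such that $\C$ cannot produce $e$ even with their help. The next lemma says that, when (b) fails, continuous families of functions from $\C$ have few values to offer. The tree construction in its proof is similar to those used for closed permutation groups by Bergman and Shelah~\cite{BS}.

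For a finite sequence $s$ of natural numbers, let $[s]$ be the set of all $e\in\Oo$ extending $s$. Fix a free ultrafilter on $\NN$; in this subsection, \emph{for most $n$} means for all $n$ in some member of it.

\begin{lem}\label{lem:thin}
Let $\C$ be a clone with $\pi\in\C$ for which (b) of Theorem~\ref{thm:dichotomy} fails. Let $G$ be a dense $G_\delta$ subset of $[s]$, and let $e\mapsto\varphi_e$ be a continuous map from $G$ into $\C\cap\Oo$. For $t\supseteq s$ put
$$V(t,n):=\{\varphi_e(n): e\in G\cap[t]\}.$$
Then for every $t\supseteq s$ there are $t'\supseteq t$ and $m\in\NN$ such that $|V(t',n)|\leq m$ for most $n$.
\end{lem}

\begin{proof}
Suppose that $t$ is a counterexample. Then for all $t'\supseteq t$ and all $m$ we have $|V(t',n)|>m$ for most $n$. Write $G=\bigcap_j G_j$ with $G_j$ open. We construct finite sets $T_j$ of extensions of $t$, starting from $T_0:=\{t\}$.

Given $T_j$, choose one number $p(j)$ such that $|V(\tau,p(j))|\geq(j+1)|T_j|$ for all $\tau\in T_j$. We can then pick values
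$$w_j(\tau,v)\in V(\tau,p(j))\qquad(\tau\in T_j,\ 0\leq v\leq j)$$
which are distinct for distinct pairs $(\tau,v)$. By continuity, for each such pair there is a proper extension $\tau_v$ of $\tau$ such that $[\tau_v]\subseteq G_j$ and $\varphi_e(p(j))=w_j(\tau,v)$ for all $e\in G\cap[\tau_v]$. Let $T_{j+1}$ consist of these sequences $\tau_v$.

Let $r$ be a binary operation with $r(j,w_j(\tau,v))=v$ for all $j,\tau,v$. Given a unary $f\leq\id$, define $\tau^0:=t$ and $\tau^{j+1}:=(\tau^j)_{f(j)}$. Then $e:=\bigcup_j\tau^j$ lies in $G$, and
$$f(j)=r(j,\varphi_e(p(j)))\quad\text{for all }j.$$
Hence $\cl{\C\cup\{p,r\}}$ contains all unary functions below the identity. Iterating $\pi$ codes each tuple by a number which is at least as large as its entries, so this clone contains $\Cm$. This contradicts the failure of (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Adding finitely many operations to $\C$ keeps it analytic, and either alternative for the larger clone implies the same alternative for $\C$. We may thus assume that $\C$ contains $\pi$ and every binary operation which vanishes at all but finitely many arguments. Indeed, the latter are generated by $\suc$, the constant $0$, and one ternary operation enumerating them.

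For $e\in\Oo$ let $\D_e:=\cl{\C\cup\{d_{e,k}:k\in\Oo\}}$. This clone is analytic and $\cl{\D_e\cup\{e\}}=\O$, so (a) holds as soon as $e\notin\D_e$ for one $e$. Assume for a contradiction that $e\in\D_e$ for all $e$, and that (b) fails.

\emph{Step 1: programs.} A \emph{program of length $N$} is a sequence $(p_i,q_i,k_i)_{1\leq i\leq N}$, where $p_i,q_i\in\C$ are $i$-ary and $k_i\in\Oo$. Its \emph{run} on $e\in\Oo$ and $n\in\NN$ is given by
$$x_i:=p_i(n,z_1,\ldots,z_{i-1}),\qquad y_i:=q_i(n,z_1,\ldots,z_{i-1}),\qquad z_i:=d_{e,k_i}(x_i,y_i).$$
The program \emph{computes} $e$ if for all $n$ this run has $x_N=n$ and $y_N=e(n)$. Every $e$ is computed by some program: take a term witnessing $e\in\D_e$, list its occurrences of operations $d_{e,k}$ from the inside out, and append a last step for the value of the whole term.

For fixed $N$, the set of pairs consisting of a function and a program of length $N$ computing it is analytic. For some $N$ its projection is not meager. By the Jankov--von Neumann theorem~\cite[18.1]{Kechris}, a program can be chosen for each $e$ in this projection in a Baire measurable way. By~\cite[8.38]{Kechris} we obtain a finite sequence $s$, a dense $G_\delta$ set $G\subseteq[s]$, and a continuous map which assigns to each $e\in G$ a program $(p^e_i,q^e_i,k^e_i)_{1\leq i\leq N}$ computing $e$.

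\emph{Step 2: a simulation inside $\C$.} We define sequences $s=t_0\subseteq t_1\subseteq\cdots\subseteq t_N$, numbers $B_i$, and binary operations $\delta_i\in\C$. The \emph{simulated run} on $e\in G$ and $n$ is the run of the program assigned to $e$, with $\delta_i$ in place of $d_{e,k_i^e}$. Denote its values by $\tilde x^e_i(n)$, $\tilde y^e_i(n)$, $\tilde z^e_i(n)$.

Suppose that $t_{i-1}$ and $\delta_1,\ldots,\delta_{i-1}$ are known. Then $\tilde x^e_i$ and $\tilde y^e_i$ are defined, belong to $\C$, and depend continuously on $e$. Apply Lemma~\ref{lem:thin} to $\varphi_e:=\pi(\tilde x^e_i,\tilde y^e_i)$. We get $t'_i\supseteq t_{i-1}$ and $m$ such that
$$V_i(n):=\{(\tilde x^e_i(n),\tilde y^e_i(n)):e\in G\cap[t_i']\}$$
has at most $m$ elements for most $n$. There is a number $B_i$ with the following property:
\begin{equation}\label{eq:gap}
\text{for every $L$ and most $n$, no pair in $V_i(n)$ has its first entry in $[B_i,L)$.}
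\end{equation}
Otherwise we would find $m+1$ disjoint intervals each of which contains such a first entry for most $n$, and this is impossible.

Choose $t_i\supseteq t_i'$ of length at least $B_i$ such that $k^e_i\on[0,B_i)$ is the same for all $e\in G\cap[t_i]$. For any such $e$, put
$$\delta_i(x,y):=\begin{cases}d_{e,k^e_i}(x,y),&x<B_i,\\0,&x\geq B_i.\end{cases}$$
This does not depend on the choice of $e$. It vanishes at all but finitely many arguments, so $\delta_i\in\C$.

\emph{Step 3: a function which is not computed.} Let $L$ be the length of $t_N$, so that $L\geq B_i$ for all $i$. By~\eqref{eq:gap} there is $n\geq L$ such that, for every $i$, the set $V_i(n)$ is finite and each $(x,y)\in V_i(n)$ has $x<B_i$ or $x\geq L$. As $G$ is dense in $[s]$, there is $e\in G\cap[t_N]$ such that
$$e(x)\neq y\quad\text{whenever }(x,y)\in V_1(n)\cup\cdots\cup V_N(n)\text{ and }x\geq L.$$

The true run and the simulated run on $e$ and $n$ coincide. For suppose that they agree before step $i$. Then $(x_i,y_i)=(\tilde x_i^e(n),\tilde y_i^e(n))\in V_i(n)$. If $x_i<B_i$, then $z_i=\delta_i(x_i,y_i)$ by the definition of $\delta_i$. Otherwise $x_i\geq L$, so $y_i\neq e(x_i)$, and $z_i=0=\delta_i(x_i,y_i)$.

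In particular, $(n,e(n))=(x_N,y_N)\in V_N(n)$. Since $n\geq L$, this contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A complete set lies in no precomplete clone. If $\F$ is bounded, we can take the bound $b$ to be a growth function, and then every $f\in\F$ satisfies
\begin{equation}\label{eq:iterate}
f(\bar x)\leq b^k(\max\bar x)\quad\text{for some $k$ and all $\bar x$.}
\end{equation}
The operations with this property form a clone which omits $n\mapsto b^n(n)+1$. So a complete set is unbounded.

Conversely, suppose that $\C:=\cl{\F}$ is proper and lies in no precomplete clone. By Fact~\ref{fact:zorn}, alternative (a) of Theorem~\ref{thm:dichotomy} fails. Take $\E$ as in (b). Then $\cl{\C\cup\E\cup\{\suc\}}$ is a growth clone, which is analytic by Fact~\ref{fact:analytic} and proper by Fact~\ref{fact:zorn}. By Lemma~\ref{lem:bounded} it is bounded, and hence so is $\F$.
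\end{proof}

\begin{rem}
Apart from Fact~\ref{fact:analytic}, we used only two properties of analytic sets: the Baire property, and uniformization by Baire measurable functions. Under projective determinacy the projective sets have both~\cite[Sections~38 and~39]{Kechris}, and they too generate projective clones. In that case Theorem~\ref{thm:criterion}, and with it Theorem~\ref{thm:Q} below, holds for all projective algebras.
\end{rem}

\section{A closed algebra and Q-points}\label{sect:Q}

The algebra $\Cm\cup\{\suc\}$ is closed and bounded, hence incomplete. It turns out to decide Gavrilov's question for all analytic algebras at once.

\begin{thm}\label{thm:Q}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a Q-point.
\item[(b)] Every incomplete analytic algebra on $\NN$ is contained in a precomplete clone.
\item[(c)] Every incomplete closed algebra on $\NN$ is contained in a precomplete clone.
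\item[(d)] $\Cm\cup\{\suc\}$ is contained in a precomplete clone.
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:criterion}, the only algebras left to deal with in (b) are the bounded ones.

\begin{lem}\label{lem:Q}
If there is a Q-point, then every bounded $\F\subseteq\O$ is contained in a precomplete clone.
\end{lem}

\begin{proof}
Let $U$ be a Q-point, and let $b$ be a growth function such that~\eqref{eq:iterate} holds for all $f\in\F$. Put $n_0:=0$ and $n_{i+1}:=b^i(n_i)+1$. Let $\D$ consist of all $f\in\O$ such that for every $k$ there is $l$ with
$$\{i: f(\bar x)\leq b^l(n_i)\text{ whenever }\max\bar x\leq b^k(n_i)\}\in U.$$
Then $\D$ is a growth clone containing $\F$. Define $h(x):=n_{i+1}$ for $x\in[n_i,n_{i+1})$. Since $h(n_i)>b^l(n_i)$ for $i\geq l$, we have $h\notin\D$. By Fact~\ref{fact:zorn} and Lemma~\ref{lem:growth}(a), it remains to show that every growth function $g$ lies below a member of $\cl{\D\cup\{h\}}$.

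Choose $0=l_0<l_1<\cdots$ with $n_{l_{j+1}}\geq g(n_{l_j})$. Some $A\in U$ has at most one element in each interval $[l_j,l_{j+1})$, and we may assume that the intervals it meets have indices of the same parity. Then
$$n_{i'}\geq g(n_{i+1})\quad\text{whenever $i<i'$ are in $A$.}$$
Put $v(x):=n_i$, where $i$ is the least element of $A$ with $x<n_{i+1}$. If $i\in A$, $i\geq k$ and $x\leq b^k(n_i)$, then $v(x)\leq n_i$; hence $v\in\D$. Now let $x$ be arbitrary, say $v(x)=n_i$, and let $i'$ be the next element of $A$ after $i$. Then
$$v(h(v(x)))=v(n_{i+1})=n_{i'}\geq g(n_{i+1})\geq g(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Theorem~\ref{thm:criterion} and Lemma~\ref{lem:Q} give (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear.

Assume (d), and let $\M$ be a precomplete growth clone. Pick a growth function $h\notin\M$; then $\cl{\M\cup\{h\}}=\O$. By Lemma~\ref{lem:filter}(a), some free ultrafilter $U$ contains all the sets $A_g$. Given a partition into finite intervals, Lemma~\ref{lem:filter}(b) shows that some $A_g$ is a finite union of sets having at most one element in each interval. One of these sets belongs to $U$. So $U$ is a Q-point.
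\end{proof}

\section{A coanalytic counterexample}\label{sect:L}

\begin{thm}\label{thm:L}
Assume $V=L$. There is a coanalytic algebra on $\NN$ which is unbounded and is contained in no precomplete clone, but is not complete.
\end{thm}

As in~\cite{GS}, we use a growth clone generated by functions which jump to the next element of a set from a filter. Lemma~\ref{lem:filter} tells us which sets the filter should contain.

\begin{proof}
Let $(h_\alpha)_{\alpha<\omega_1}$ list the growth functions in the order of constructibility. Put $J^\alpha_i:=[h_\alpha^i(0),h_\alpha^{i+1}(0))$. For a partition $K_\alpha$ of $\NN$ into finite intervals, let $\mathcal S_\alpha$ be the family of all sets $\bigcup_{i\in A}J^\alpha_i$, where $A$ has at most one element in each interval of $K_\alpha$. This family is compact in $2^\NN$. We choose the partitions recursively so that
\begin{equation}\label{eq:coinfinite}
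\text{no finite union of members of $\textstyle\bigcup_{\beta\leq\alpha}\mathcal S_\beta$ is cofinite.}
\end{equation}

At stage $\alpha$, the finite unions of members of the earlier families can be arranged in an increasing sequence $(\mathcal U_r)_{r\in\NN}$ of compact families. None of these unions is cofinite. By compactness there are $0=l_0<l_1<\cdots$ such that for every $S\in\mathcal U_r$, more than $r$ indices $i\in[l_r,l_{r+1})$ satisfy $J_i^\alpha\not\subseteq S$. Let $K_\alpha$ consist of the intervals $[l_r,l_{r+1})$. If $S\in\mathcal U_{r_0}$ and $S_1,\ldots,S_{r_0}\in\mathcal S_\alpha$, then for each $r\geq r_0$ there is $i\in[l_r,l_{r+1})$ such that $J^\alpha_i$ is disjoint from $S_1,\ldots,S_{r_0}$ and not contained in $S$. Thus~\eqref{eq:coinfinite} can be satisfied. We always take the first partition in the order of constructibility which satisfies it.

Let $I$ be the ideal generated by the finite sets and all $\mathcal S_\alpha$; then $\NN\notin I$. For $S\in I$ define the growth function $g_S(x):=\min\{y>x:y\notin S\}$, and put
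$$\C:=\cl{\Cm\cup\{\suc\}\cup\{g_S:S\in I\}}.$$

\emph{$\C$ is proper.} Every unary function in $\C$ lies below some $g_S^k$ with $S\in I$. Take $\alpha$ with $h_\alpha=\suc$, so that $J^\alpha_i=\{i\}$. Let $u(x)$ be the first element of the interval of $K_\alpha$ following the one which contains $x$. If $u\leq g_S^k$, then $\NN\setminus S$ has at most $k$ elements in each interval of $K_\alpha$, and so $\NN\setminus S\in I$. This is impossible, so $u\notin\C$.

\emph{$\C$ lies in no precomplete clone.} Suppose that $\M\supseteq\C$ is precomplete, and take $\alpha$ with $h_\alpha\notin\M$. Apply Lemma~\ref{lem:filter}(b) to $\M$, $h_\alpha$ and $K_\alpha$. It yields $g\in\M$ such that $S:=\bigcup_{i\in A_g}J^\alpha_i$ belongs to $I$. Then $g_S\in\M$ and $A_g\cap A_{g_S}=\emptyset$, contradicting Lemma~\ref{lem:filter}(a).

\emph{Definability.} Condition~\eqref{eq:coinfinite} is a coanalytic property of $K_\alpha$, $h_\alpha$ and a real coding the earlier stages. As the well-order of the reals in $L$ is a good $\Sigma^1_2$ well-order, the standard argument (see~\cite{Miller89}) shows that $\{(h_\alpha,K_\alpha):\alpha<\omega_1\}$ is $\Sigma^1_2$. Hence so is $\{g_S:S\in I\}$, which is therefore the projection of a coanalytic set $P\subseteq\NN^\NN\times2^\NN$. The map $(g,w)\mapsto 2g+w$ is a homeomorphism from $\NN^\NN\times 2^\NN$ onto $\NN^\NN$. So
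$$\F:=\Cm\cup\{\suc\}\cup\{2g+w:(g,w)\in P\}$$
is coanalytic. By Lemma~\ref{lem:growth}(a) we have $\C\subseteq\cl{\F}\subseteq\cl{\C\cup\{x\mapsto 2x\}}$. Thus $\F$ lies in no precomplete clone, and it is incomplete by Fact~\ref{fact:zorn}. Since CH provides a Q-point, $\F$ is unbounded by Lemma~\ref{lem:Q}.
\end{proof}

\section{Arbitrary algebras}\label{sect:all}

Call a clone $\C$ \emph{dominating} if every $w\in\Oo$ lies pointwise below a unary function in $\C$. Consider the following statement about all algebras on $\NN$.
\begin{itemize}
\item[$(*)$] An algebra is complete iff its clone is dominating and is contained in no precomplete clone.
\end{itemize}
For analytic algebras this follows from Theorem~\ref{thm:criterion}. We use the cardinal characteristics of the continuum as in~\cite{Blass}, and recall their definitions where they are needed.

\begin{thm}\label{thm:all}
Statement $(*)$ is true if $\mathfrak u<\mathfrak g$, and false if $\mathfrak d<\cov(\mathcal N)=2^{\aleph_0}$. In particular, it is independent of ZFC.
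\end{thm}

The first hypothesis holds in the Miller model and the second in the random model~\cite{Blass}.

\subsection{A criterion for all algebras}

A family of infinite subsets of $\NN$ is \emph{groupwise dense} if it has two properties: it contains every infinite set which is almost contained in one of its members, and for every partition of $\NN$ into finite intervals it contains a union of infinitely many of the intervals. The cardinal $\mathfrak g$ is the least number of such families with empty intersection. The next lemma is the analogue for clones of a theorem of Brendle and Losada on the symmetric group~\cite{BL}.

For infinite $A$ put $\nxt_A(x):=\min\{y\in A:y>x\}$. Fix an injective coding of finite sequences by numbers, and an operation $\ev$ such that $\ev(j,n)$ is the entry at position $n$ of the sequence coded by $j$, whenever there is such an entry.

\begin{lem}\label{lem:g}
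The union of a chain of fewer than $\mathfrak g$ proper clones is proper.
\end{lem}

\begin{proof}
Suppose that the union is $\O$. For each clone $\C$ in the chain, let $\mathcal G_\C$ consist of the infinite sets $B$ such that $\nxt_{A}\notin\C$ for every infinite $A$ which is almost contained in $B$. It is enough to show that $\mathcal G_\C$ is groupwise dense: if $B$ lies in all these families, then $\nxt_B$ lies in no clone of the chain.

Let $I_0,I_1,\ldots$ be the consecutive intervals of a partition, and for $x\in I_j$ put $p(x):=j$ and $q(x):=\max I_j$. Choose $\C'\supseteq\C$ in the chain containing $p,q,\ev,\pi,\suc$, and choose a unary $g\notin\C'$. There are codes $j_0<j_1<\cdots$ of initial segments of $g$ such that the segment coded by $j_{r+1}$ is longer than $\max I_{j_r}$. Put $B:=\bigcup_r I_{j_r}$.

Let $A$ be infinite with $A\setminus B\subseteq[0,m]$. Given $n$, put $y:=\nxt_A(n+m)$ and $y':=\nxt_A(q(y))$. Then $y\in I_{j_r}$ and $y'\in I_{j_{r'}}$ for some $r<r'$. So $p(y')$ codes an initial segment of $g$ which is longer than $q(y)>n$, and $g(n)=\ev(p(y'),n)$. Since $g\notin\C'$, it follows that $\nxt_A\notin\C'$. Hence $B\in\mathcal G_\C$.
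\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}, first part]
Assume $\mathfrak u<\mathfrak g$, and suppose that $\C$ is a proper dominating clone lying in no precomplete clone. By the definition of $\mathfrak u$, some free ultrafilter $U$ has a base of size $\mathfrak u$. Since $\mathfrak g\leq\mathfrak d$, Ketonen's theorem shows that $U$ is a P-point; that is, every unary function is constant or finite-to-one on some member of $U$ (see~\cite{Blass} for both facts).

We add to $\C$, one at a time, the operations $\pi$ and $\ev$, all constants, and $\nxt_A$ for all $A$ in the base. The clone remains proper, by Fact~\ref{fact:zorn} at successor steps and by Lemma~\ref{lem:g} at limits. So we may assume that all these operations are in $\C$.

Let $S$ be the set of unary functions which agree with a function from $\C$ on a member of $U$. The operations $f$ with $f(w_1,\ldots,w_r)\in S$ for all $w_1,\ldots,w_r\in S$ form a clone $\D\supseteq\C$. Choose a unary $g\notin\C$, and let $e(n)$ be the code of $g\on[0,n]$.

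We claim that if $e\circ w\in S$, then $w$ is constant on a member of $U$. Otherwise there is a set $A$ in the base on which $w$ is finite-to-one and $e\circ w$ agrees with some $c\in\C$. As $\C$ is dominating, it contains a function $u$ such that $w(x)\geq n$ for all $x\in A$ with $x>u(n)$. Then $g(n)=\ev(c(\nxt_A(u(n))),n)$, so $g\in\C$, a contradiction.

By the claim $e\notin S$, and since $\id\in S$ we get $e\notin\D$. Next let $k\in\Oo$ and $w,w'\in S$. If $w'$ agrees with $e\circ w$ on a member of $U$, then $d_{e,k}(w,w')$ is constant on a member of $U$, by the claim. If not, then it vanishes on a member of $U$. In both cases it lies in $S$, so $d_{e,k}\in\D$. Therefore $\cl{\D\cup\{e\}}=\O$, and Fact~\ref{fact:zorn} gives a precomplete clone above $\C$. This contradiction proves $(*)$.
\end{proof}

\subsection{A dominating clone below no precomplete clone}

For each unary function $h$ we will describe operations whose presence prevents $h$ from being the last function needed to generate $\O$. These operations depend on a labelling of $\NN$. We will then show that, for randomly chosen labellings, they can all be added to a dominating family without generating everything.

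\begin{defn}
A \emph{labelling} is a map $m=(\rho,\gamma)\colon\NN\to\NN\times\NN$ such that $\rho$ has unbounded range. Labels are ordered lexicographically. The \emph{guards} of $h\in\Oo$ with respect to $m$ are $\rho$ and the following operations, where $s$ ranges over $\Oo$:
$$c(x,y,z):=\begin{cases}h(x),&m(x)<m(y),\\z,&\text{otherwise,}\end{cases}\qquad
c_s(x,z):=\begin{cases}h(x),&\gamma(x)=s(\rho(x)),\\z,&\text{otherwise.}\end{cases}$$
\end{defn}

\begin{lem}\label{lem:guards}
If a clone $\D$ contains the guards of $h$ with respect to some labelling, and $\cl{\D\cup\{h\}}=\O$, then $h\in\D$.
\end{lem}

\begin{proof}
Choose $k\in\Oo$ with $\rho(k(\xi))>\xi$ for all $\xi$. As $k\in\cl{\D\cup\{h\}}$, there are $f_1,\ldots,f_N\in\D$ such that the functions
$$y_i(\xi):=f_i\bigl(\xi,h(y_1(\xi)),\ldots,h(y_{i-1}(\xi))\bigr)$$
satisfy $y_N=k$. Put $s_i:=\gamma\circ y_i$. Define functions in $\D$ by $w_0(x):=x$ and
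\begin{align*}
z_i(x)&:=f_i\bigl(\rho(x),c(z_1(x),x,x),\ldots,c(z_{i-1}(x),x,x)\bigr),\\
w_i(x)&:=c\bigl(x,z_i(x),c_{s_i}(x,w_{i-1}(x))\bigr).
\end{align*}
Fix $x$, put $\xi:=\rho(x)$, and let $i$ be least with $m(y_i(\xi))\geq m(x)$; this exists because $y_N=k$. By induction, $z_l(x)=y_l(\xi)$ for all $l\leq i$. So either $m(x)<m(z_i(x))$, or these labels are equal and $\gamma(x)=s_i(\rho(x))$. In both cases $w_i(x)=h(x)$. Since $w_l(x)\in\{h(x),w_{l-1}(x)\}$ for every $l$, we conclude that $w_N=h$.
\end{proof}

For $\F\subseteq\O$ and $P\subseteq\NN$, put $\F^0[P]:=P$, and let $\F^{d+1}[P]$ consist of $\F^d[P]$ and all values of operations from $\F$ on $\F^d[P]$.

\begin{proof}[Proof of Theorem~\ref{thm:all}, second part]
Write $\mathfrak c:=2^{\aleph_0}$. The hypothesis provides two things. First, there is a set $\B$ of fewer than $\mathfrak c$ operations which contains $\pi$ and a pointwise upper bound for every unary function. Second, in a standard atomless probability space, fewer than $\mathfrak c$ events of probability one have a common point.

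There is $g\in\Oo$ such that for all finite $\E\subseteq\B$, all $d$ and all finite $P$, some $x$ satisfies $g(x)\notin\E^d[P\cup\{x\}]$. To see this, take $\mathfrak c$ functions any two of which agree only finitely often. The size of $\E^d[P\cup\{x\}]$ is bounded independently of $x$, so each triple $(\E,d,P)$ excludes only finitely many of these functions.

Enumerate $\Oo$ as $(h_\alpha)_{\alpha<\mathfrak c}$. We will choose labellings $m_\alpha=(\rho_\alpha,\gamma_\alpha)$, and let $\C$ be generated by $\B$ and, for all $\alpha$, the guards of $h_\alpha$ with respect to $m_\alpha$. Then $\C$ is dominating. A precomplete clone containing $\C$ would contain $\pi$ and so omit some $h_\alpha$, contradicting Lemma~\ref{lem:guards}. Our task is to arrange that $g\notin\C$.

Let $E$ be a finite set of operations from $\B$ and ordinals below $\mathfrak c$, and let $N\in\NN$. An \emph{$(E,N)$-set} consists of the operations in $E$ and, for each ordinal $\beta\in E$, of the guards $\rho$ and $c$ and at most $N$ of the guards $c_s$ of $h_\beta$. We ensure the following for all $E$ and $N$.
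\begin{itemize}
\item[$(\dagger)$] There is $r$ such that for all $d$ and all finite $P$ there are $x_1,\ldots,x_r$ with this property: every $(E,N)$-set $\F$ satisfies $g(x_j)\notin\F^d[P\cup\{x_j\}]$ for some $j$.
\end{itemize}
This suffices, because $g\in\C$ would give an $(E,N)$-set $\F$ and a number $d$ with $g(x)\in\F^d[\{x\}]$ for all $x$. For $E\subseteq\B$, $(\dagger)$ holds with $r=1$.

At stage $\alpha$, assume $(\dagger)$ for all $E$ whose ordinals are below $\alpha$. Put $h:=h_\alpha$, and let $m=(\rho,\gamma)$ be random: the labels $m(x)$ are independent, and $m(x)=(\xi,i)$ with probability $2^{-\xi-i-2}$. Almost surely $m$ is a labelling. Fix $E$ and $N$ with their number $r$, and fix $d$ and $P$. We show that almost surely there are $(N+1)r$ numbers as required in $(\dagger)$ for $E\cup\{\alpha\}$, $N$, $d$ and $P$. There are fewer than $\mathfrak c$ quadruples $(E,N,d,P)$, so one labelling $m_\alpha$ then serves for all of them.

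\emph{Limits of terms.} For each $n$ take $x^n_1,\ldots,x^n_r$ from $(\dagger)$ for depth $n$ and the set $[0,n]$. These numbers also work for smaller depths and smaller sets. Let $\E$ consist of the operations in $E$ and the functions $h_\beta,\rho_\beta$ for $\beta\in E$. Then $\F^t[R]\subseteq\E^t[R]$ for every $(E,N)$-set $\F$ and all $t$ and $R$.

For finite $R\subseteq\NN$, let $\Sigma(R)$ be the set of sequences $n\mapsto\tau(x^n_j)$, where $j\leq r$ and $\tau$ is an $\E$-term of depth at most $d$ with parameters from $R$. Its size is bounded by a polynomial in $|R|$. There are countably many such sequences altogether. Passing to a subsequence of the tuples $(x_1^n,\ldots,x_r^n)$, we may therefore assume that each of them is eventually constant or tends to infinity. Let $L(R)\supseteq R$ be the set of eventual values of the eventually constant members of $\Sigma(R)$.

\emph{Two almost sure events.} For $\xi$ with $P\subseteq[0,\xi]$ define an increasing sequence of finite sets by
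$$R_0:=[0,\xi],\qquad R_{t+1}:=L(R_t)\cup h[L(R_t)].$$
These sets do not depend on $m$, and $|R_{d}|$ is bounded by a polynomial in $\xi$. Each $x$ has $\rho(x)\geq\xi$ with probability $2^{-\xi}$. So almost surely there is $\xi$ such that
\begin{equation}\label{eq:low}
\rho(a)<\xi\quad\text{for all }a\in R_{d}.
\end{equation}
Moreover, for every $\xi$ and $i$, almost surely there are infinitely many $n$ such that
\begin{equation}\label{eq:high}
m(\sigma(n))=(\xi,i)\quad\text{for all unbounded }\sigma\in\Sigma(R_d).
\end{equation}
Indeed, the sets of points concerned have bounded size and tend to infinity with $n$. Hence infinitely many of them are pairwise disjoint, which gives independent events with probabilities bounded away from zero.

\emph{Verification.} Fix $\xi$ satisfying~\eqref{eq:low}. For each $i\leq N$ choose $n_i\geq d$ satisfying~\eqref{eq:high}, so large that $R_d\subseteq[0,n_i]$ and that all eventually constant members of $\Sigma(R_d)$ have reached their final values. We claim that the numbers $x_j^{n_i}$ are as required.

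Let $\F_+=\F\cup\{\rho,c,c_{s_1},\ldots,c_{s_N}\}$, where $\F$ is an $(E,N)$-set. Choose $i\leq N$ different from $s_1(\xi),\ldots,s_N(\xi)$. Then choose $x=x^{n_i}_j$ with $g(x)\notin\F^d[R_d\cup\{x\}]$. It is enough to show that
$$\F_+^t[P\cup\{x\}]\subseteq A_t:=\F^t[R_t\cup\{x\}]\qquad\text{for }t\leq d.$$
This is clear for $t=0$. Let $t<d$. Operations from $\F$ map $A_t$ into $A_{t+1}$. Every $a\in A_t$ equals $\sigma(n_i)$ for some $\sigma\in\Sigma(R_t)$. So either $a\in L(R_t)$, in which case $\rho(a)<\xi$, or else $m(a)=(\xi,i)$. In both cases $\rho(a)\in R_0$. On arguments from $A_t$, the guards $c$ and $c_{s_l}$ return either their last argument or a value $h(a)$ with $m(a)\neq(\xi,i)$. For $c$ this holds because no label on $A_t$ exceeds $(\xi,i)$, and for $c_{s_l}$ because $s_l(\xi)\neq i$. Such an $a$ lies in $L(R_t)$, and so $h(a)\in R_{t+1}$. Thus $\F_+$ maps $A_t$ into $A_{t+1}$, and the proof is complete.
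\end{proof}

\end{document}
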